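\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\op}[1]{\operatorname{#1}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KMW}{K^{MW}}
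\newcommand{\CH}{\op{CH}}
\newcommand{\KGL}{\op{KGL}}
\newcommand{\Sp}{\op{Spec}}

\title{Finite Approximation of Classifying Stacks\\ in Motivic Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the classifying stack of any smooth algebraic group $G$ over $\overline{\FF}_p$ is, in profinitely completed stable motivic homotopy theory, the colimit of the classifying stacks of its finite subgroup schemes. Away from $p$, the finite groups $G(\FF_q)$ suffice. This lifts the theorem of Friedlander and Mislin from \'etale cohomology to every motivic cohomology theory. The group need not be affine, and for abelian schemes we prove such an approximation over a general base. As applications, we obtain a stable element formula for the Chow ring of $BG$, and we identify the $\ell$-adic $K$-theory of the classifying stack of an abelian variety with the $K$-theory of the division tower of its dual.
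\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a linear algebraic group over $k=\overline{\FF}_p$ and let $\ell\neq p$ be a prime. Building on work of Quillen, Friedlander and Mislin \cite{FM} proved that the mod $\ell$ \'etale cohomology of the classifying stack $BG$ is that of the discrete group $G(k)$. In other words,
\begin{equation}\label{FMeq}
H^*_{et}(BG,\Z/\ell)\;\cong\;\lim_q H^*(BG(\FF_q),\Z/\ell).
\end{equation}
The proof uses the fibration $BG(\FF_q)\to BG$. By Lang's theorem its geometric fibres are copies of $G$, and their reduced cohomology disappears in the limit.

Both sides of \eqref{FMeq} make sense for much finer invariants. Chowdhury \cite{Cho} extended the stable motivic homotopy category $\SH$ and its six operations to stacks having an atlas with Nisnevich-local sections, and such atlases are now known to exist for all the stacks considered here (\cite{DH}, \cite[Corollary 2.11]{CDA}). Chow groups, cohomological invariants, algebraic cobordism and stable cohomotopy of $BG$ all belong to this theory. But they do not satisfy \'etale descent, so geometric fibres no longer suffice. One has to control the varieties $P/G(\FF_q)$ for all $G$-torsors $P$ over all fields, and the motives of these varieties are not known. If $G$ is not affine there is a second difficulty: $BG$ has too few vector bundles, and the Borel construction, on which computations usually rest \cite{KR}, is unavailable.

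We show that \eqref{FMeq} nevertheless holds in $\SH$ itself, for all groups and at all primes. For a smooth representable morphism $f:\Y\to\X$, put $M(\Y/\X)=f_\#\one\in\SH(\X)$.

\begin{theorem}\label{thmA}
Let $G$ be a smooth group scheme of finite type over $k=\overline{\FF}_p$, not necessarily affine or connected. Let $H$ run through the directed set of finite subgroup schemes of $G$. Then
\[
\colim_H\, M(BH/BG)\longrightarrow \one
\]
is an equivalence in $\SH(BG)$ modulo every prime $\ell$, including $\ell=p$. If $\ell\neq p$, the same holds with $H$ running through the finite subgroups of $G(k)$.
\end{theorem}

Since the statement is relative to $BG$, it applies to all quotient stacks $[X/G]$ and all coefficients. For example, it implies that for affine $G$ and $\ell\ne p$ the ring $\CH^*(BG)/\ell^r$ is the ring of stable elements for the finite $\ell$-subgroups of $G(k)$ (Corollary \ref{chow}). For abelian schemes the base can be arbitrary.

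\begin{theorem}\label{thmB}
Let $A$ be an abelian scheme over a Noetherian scheme $S$ of finite dimension, and let $\ell$ be any prime. Then
\[
\colim_n\, M(BA[\ell^n]/BA)\longrightarrow\one
\]
is an equivalence modulo $(\ell,\eta)$, where $\eta$ is the Hopf map. If no residue field of $S$ is formally real, it is an equivalence modulo $\ell$.
\end{theorem}

This makes stacks with abelian stabilizers computable. Let $A$ be an abelian variety of dimension $g$ over a field in which $\ell$ is invertible. Every vector bundle on $BA$ is trivial. Yet over an algebraically closed field, $BA$ has the same $\ell$-adic motivic cohomology theories as $B\Gm^{2g}$ (Corollary \ref{BAtorus}). Over any field there is an Atiyah--Segal theorem
\[
\KGL(BA)^\wedge_\ell\;\simeq\;\lim_n K(A^\vee[\ell^n])^\wedge_\ell ,
\]
with the limit taken along norm maps (Corollary \ref{iwasawa}). The right side is the object studied in the Iwasawa theory of $A^\vee$.

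Chow rings and motives of finite groups of Lie type were studied by Guillot \cite{Gui}, Brokemper \cite{Bro} and Yaylali \cite{Yay}, under restrictions on the group or the coefficients. Our proof follows the transfer method for compact Lie groups \cite{Fes}; motivic transfers are treated in \cite{CJ1}. Its main new step is an equivariant congruence between Euler classes and sets of rational points (Theorem \ref{count}). Two limitations should be noted. Both theorems are false with rational coefficients. Also, we prove nothing about the Friedlander--Milnor conjecture over other algebraically closed fields.

The paper is organized as follows.
\begin{enumerate}
\item In Section 2, we list the results that we use and reduce both theorems to statements over fields.
\item In Section 3, we prove a nilpotence theorem for tori and abelian varieties and deduce Theorem \ref{thmB}.
\item In Section 4, we prove the congruence, using the six operations on classifying stacks of finite groups.
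\item In Section 5, we prove Theorem \ref{thmA}.
\item In Section 6, we give the applications and collect the results.
\end{enumerate}

\section{Acyclic systems over an algebraic stack}

In this section, we introduce the notion of an $\ell$-acyclic system and show that it can be tested on fields.

\subsection{Conventions and recollections.}

All stacks are quasi-separated, have separated diagonal, and are locally of finite type over a Noetherian scheme of finite dimension. The category $\SH(\X)$ is the limit of $\SH$ over the \v Cech nerve of an atlas with Nisnevich-local sections. Pullback to such an atlas is therefore conservative and detects dualizable objects. We use $f_\#$ and $f_!$ only for representable $f$, together with base change, the projection formula, localization, homotopy invariance and purity \cite{Cho}.

We write $\GG=\Sigma^\infty(\Gm,1)$, and $M(X)=M(X/\Sp F)$ for $X$ smooth over a field $F$. For $E\in\SH(\X)$ and $\Y\to\X$, we write $E(\Y)$ for the mapping spectrum from $\one$ to the pullback of $E$ to $\Y$. A field is \emph{nonreal} if $-1$ is a sum of squares in it. We need the following results.

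\begin{enumerate}
\item[(R1)] On a Noetherian scheme of finite dimension, the pullbacks to the residue fields are jointly conservative \cite[Proposition B.3]{BH}. For morphisms of schemes of finite type, $f_\#\one$ and $f_!\one$ are compact. Compact objects, and maps out of them, spread out along limits with affine transition maps \cite[\S\S4.2--4.3]{CD}.
\item[(R2)] Over a perfect field the sphere spectrum is connective. Its zeroth homotopy sheaves are the unramified Milnor--Witt sheaves $\KMW_n$ \cite{Mor}. This applies to all schemes essentially smooth over a prime field.
\item[(R3)] In characteristic $p$, universal homeomorphisms induce equivalences on $\SH[1/p]$. Over any field of characteristic $p$, the compact objects of $\SH[1/p]$ are dualizable \cite{EK}.
\item[(R4)] Over a perfect field $F$ of characteristic $p$, modules over $H\Z[1/p]$ are Voevodsky motives with $\Z[1/p]$-coefficients \cite{HKO}. If moreover $F$ has finite $2$-cohomological dimension, then a connective effective $E\in\SH(F)[1/p]$ with $H\Z\otimes E=0$ is zero \cite{Bac}.
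\end{enumerate}

\subsection{Acyclic systems.}

\begin{definition}
A \emph{system over $\X$} is a diagram $(\Y_i)$, indexed by a directed set, of stacks that are smooth and representable over $\X$. Let $Q$ be the cofibre of $\colim_i M(\Y_i/\X)\to\one$. The system is \emph{$\ell$-acyclic} if $Q/\ell=0$. It is \emph{weakly $\ell$-acyclic} if $Q/\ell\otimes\one/\eta=0$.
\end{definition}

\begin{lemma}\label{formal}
\begin{enumerate}
\item Both properties are stable under base change. They can be tested on the fibres over the residue fields of an atlas with Nisnevich-local sections.
\item If $(\Y_i)$ is $\ell$-acyclic, then $E(\X)/\ell^r\simeq\lim_i E(\Y_i)/\ell^r$ for all $E\in\SH(\X)$ and all $r$. For $E=\KGL$, weak $\ell$-acyclicity suffices.
\item If $(\Y_i)$ is $\ell$-acyclic and consists of schemes of finite type over a Noetherian scheme $\X$, then $\pi_j(E(\X)/\ell^r)\to\{\pi_j(E(\Y_i)/\ell^r)\}_i$ is an isomorphism of pro-groups.
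\end{enumerate}
\end{lemma}

\begin{proof}
The formation of $Q$ commutes with pullback, so (1) follows from (R1). The fibre of the map in (2) is a shift of the mapping spectrum from $Q/\ell^r$ to $E$. In the weakly acyclic case, $\eta$ is both invertible and zero on the $\KGL$-module $\op{Hom}(Q/\ell^r,\KGL)$, which therefore vanishes. In (3), the cofibres of $M(\Y_i/\X)/\ell^r\to\one/\ell^r$ are compact with colimit zero. Hence each of them is killed by a transition map.
\end{proof}

For $f$ finite \'etale, the \emph{transfer} is the map $\one\to f_*\one\simeq f_\#\one$. It commutes with base change. By an \emph{$\ell$-closure} of a field we mean the fixed field, in a separable closure, of a Sylow $\ell$-subgroup of the Galois group.

\begin{lemma}\label{closure}
A system over a field $F$ is weakly $\ell$-acyclic if it becomes so over an $\ell$-closure of $F$. If $F$ is nonreal, the same holds for $\ell$-acyclicity.
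\end{lemma}

\begin{proof}
Consider a map from a compact object to $Q/\ell\otimes\one/\eta$, respectively to $Q/\ell$. By (R1), it dies over a separable extension of degree $d$ prime to $\ell$. By transfer, it is killed by an element of $GW(F)$ of rank $d$. The ideal of elements of rank zero is $\eta\KMW_1(F)$, and it is a nil ideal when $F$ is nonreal. In both cases the element of rank $d$ acts invertibly, so the map is zero.
\end{proof}

\section{Tori and abelian schemes}

In this section, we show that multiplication by $\ell$ is nilpotent on the reduced mod $\ell$ suspension spectrum of a torus or an abelian variety. With rational coefficients, the action of multiplication on an abelian variety is described in \cite{DM}; see \cite{Liu} for splittings in $\SH$ after inverting small primes. Here we cannot invert $\ell$.

\subsection{Nilpotence for the Pontryagin product.}

\begin{notation}
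Let $B$ be a smooth commutative algebraic group over a field $F$, so that $M(B)$ is a commutative ring. For an $F$-scheme $U$, put
\[
R_n(U)=[\one,M(B)_U\otimes\GG^{\otimes n}]_{\SH(U)}.
\]
This is a graded ring in which $\eta$ is central and $R_0(U)$ is commutative. A point $x\in B(U)$ defines $\delta_x\in R_0(U)$, and $\delta_{x+y}=\delta_x\delta_y$. Under the identification $R_0(B)=[M(B),M(B)]$, the element $\delta_{n\cdot\op{id}}$ is the map induced by multiplication by $n$. We write $M(B)=\one\oplus\widetilde M(B)$.
\end{notation}

The first half of the next proof is the symmetric power argument of \cite{Voe}. The nilpotence of Pontryagin products of zero-cycles goes back to Bloch \cite{Blo}.

\begin{lemma}\label{nilab}
Let $B$ be an abelian variety and $x\in B(F)$. Some power of $\delta_x-1$ lies in $\eta R_1(F)$. If $F$ is nonreal, then $\delta_x-1$ is nilpotent.
\end{lemma}

\begin{proof}
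We may assume $x\ne0$. We first show that
\[
z_N=\sum_{j=0}^N(-1)^{N-j}\binom Nj[jx]
\]
vanishes in $\CH_0(B)$ for large $N$. Since $\CH_0(B)\to\CH_0(B_{F(t)})$ is injective, we may assume for this that $F$ is infinite. By Bertini's theorem there is a smooth projective geometrically connected curve $C\subset B$ through $0$ and $x$. Let $g$ be its genus and take $N>2g$.

For $y\in C(F)$, let $D_y\in\CH^1(\op{Sym}^NC)$ be the class of $y+\op{Sym}^{N-1}C$. It is the class of the norm of $\mathcal O(y)$ along the universal divisor. Hence it restricts to $D_y$ on $y'+\op{Sym}^{N-1}C$ for every $y'\in C(F)$. It follows that $D_x^jD_0^{N-j}$ is the class of the point $j(x)+(N-j)(0)$. So $z_N$ is the image of $(D_x-D_0)^N$ under the sum map $\op{Sym}^NC\to B$. Now $\op{Sym}^NC\to\op{Pic}^N_C$ is a projective bundle, and each $D_y$ has degree one on its fibres. Thus $D_x-D_0$ is pulled back from a variety of dimension $g$, and $z_N=0$.

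Put $d=\dim B$. By purity, $R_n(F)=[\one,\op{Th}(T_B)\otimes\GG^{\otimes n}]_{\SH(B)}$. By (R2), the Nisnevich sheaf of spectra on $B$ represented by the target is $d$-connective. As $B$ has Nisnevich cohomological dimension at most $d$, we get
\[
R_n(F)=H^d(B,\KMW_{d+n}(\det T_B)).
\]
(Compare \cite{AH}.) Since $H^d$ is right exact, $R_0(F)/\eta R_1(F)=H^d(B,K^M_d)=\CH_0(B)$. Under this identification $\delta_y$ maps to $[y]$, so $(\delta_x-1)^N$ maps to $z_N=0$. Hence $(\delta_x-1)^N=\eta b$ with $b\in R_1(F)$.

Suppose that $F$ is nonreal. We may descend $B$ and $x$ to a finitely generated nonreal field. Then there is an $m$ such that all $m$-fold Pfister forms vanish in the Witt ring of every finite extension of $F(B)$. In characteristic different from $2$, this follows from the finiteness of the $2$-cohomological dimension, the Milnor conjecture \cite{OVV} and the Arason--Pfister theorem. In characteristic $2$, it follows from the finiteness of $[F(B):F(B)^2]$. Milnor--Witt groups of positive degree are generated by symbols, and $\KMW_d$ is unramified. So $\eta^m:\KMW_{d+m}\to\KMW_d$ is zero on the Nisnevich site of $B$, and $(\delta_x-1)^{Nm}=\eta^mb^m=0$.
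\end{proof}

\begin{lemma}\label{niltorus}
Let $F$ have characteristic $p>0$, and let $B$ be a torus split by an \'etale $F$-algebra of degree $m$. Then $\delta_{mx}-1$ is nilpotent for every $x\in B(F)$.
\end{lemma}

\begin{proof}
The points $y$ for which $\delta_y-1$ is nilpotent form a subgroup, and homomorphisms preserve them. The point $mx$ is a norm from the splitting algebra. So it suffices to treat a point $y\in L^\times\smallsetminus\{1\}$ of the Weil restriction $\op{Res}_{L/F}\Gm$, for $L/F$ a finite separable field extension.

The formula $s\mapsto 1+s(y-1)$ defines a morphism to $\op{Res}_{L/F}\Gm$ from $C=\A^1_F\smallsetminus\{z\}$, where $z$ is a closed point with separable residue field $L'=F(y)$. This morphism sends $u=[1]-[0]\in[\one,M(C)]$ to $\delta_y-1$. It is enough to prove $u^{\otimes N}=0$ for large $N$.

The element $u$ dies in $M(\A^1)$. By purity it lifts to an element $v\in[\one,\GG\otimes M(z)]=\KMW_1(L')$. Every symbol satisfies $[a]^3=[a][-1]^2=0$, because $\KMW_2(\FF_p)=0$. By graded commutativity, $v^n=0$ for some $n$. Finally, $v^{\otimes N}\in\KMW_N(L'^{\otimes N})$ is the product of the $N$ pullbacks of $v$. In each field factor of $L'^{\otimes N}$ at most $[L':F]$ of these are distinct. Hence $v^{\otimes N}=0$ for $N=n[L':F]$.
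\end{proof}

\begin{proposition}\label{mult}
Let $B$ be an abelian variety over $F$, or a torus over a field $F$ of positive characteristic that is split by a separable extension of $\ell$-power degree. Put $C=\one/\ell$ if $F$ is nonreal, and $C=\one/\ell\otimes\one/\eta$ otherwise. Then the morphism $\ell:B\to B$ induces a nilpotent endomorphism of $\widetilde M(B)\otimes C$.
\end{proposition}

\begin{proof}
Let $m$ be $1$ in the first case and the degree of the splitting field in the second. Put $a=\delta_{m\cdot\op{id}}-1\in R_0(B)$, and let $E\in\SH(B)$ be the telescope of multiplication by $a$ on $M(B)_B$. Apply Lemmas \ref{nilab} and \ref{niltorus} over the residue fields of $B$. By (R1), we find that $E=0$ if $F$ is nonreal, and that $\eta$ is invertible on $E$ in general. As $\one$ is compact, there is an $N$ with $a^N=0$, respectively $a^N\in\eta R_1(B)$.

For large $e$, the prime $\ell$ divides $\binom{\ell^e}{i}$ for $0<i<N$. Hence
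\[
\delta_{m\ell^e\cdot\op{id}}-1=(1+a)^{\ell^e}-1
\]
lies in $\ell R_0(B)$, respectively in $\ell R_0(B)+\eta R_1(B)$. On $\widetilde M(B)$ this element is the map induced by $m\ell^e$. It is nilpotent on $\widetilde M(B)\otimes C$, since $\ell$, respectively both $\ell$ and $\eta$, act nilpotently on $C$.
\end{proof}

\subsection{Towers of torsors.}

\begin{proposition}\label{tower}
Let $B$ be an abelian variety over $F$, or a torus over a field $F$ of positive characteristic. Let $K_0\subset K_1\subset\cdots$ be finite subgroup schemes of $B$ such that each $B[\ell^e]$ lies in some $K_n$. Let $X_0$ be a torsor under $B/K_0$, and put $X_n=X_0/(K_n/K_0)$. Then $(X_n)$ is weakly $\ell$-acyclic. It is $\ell$-acyclic if $F$ is nonreal.
\end{proposition}

\begin{proof}
By Lemma \ref{closure}, we may assume that every finite separable extension of $F$ has $\ell$-power degree. Put $B_n=B/K_n$. Given $n$ and $e$, the isogeny $B_n\to B_{n'}$ factors through $\ell^e:B_n\to B_n$ for large $n'$. The class of $X_0$ is killed by a power of $\ell$, so some $X_n$ has a rational point. From that index on, the system is isomorphic to $(B_n)$. By Proposition \ref{mult}, each $\widetilde M(B_n)\otimes C$ is killed by a transition map.
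\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A point $\Sp F\to BA$ is an $A_F$-torsor $P$, and the fibre of $BA[\ell^n]\to BA$ over it is $P/A[\ell^n]$. Apply Lemma \ref{formal}(1) and Proposition \ref{tower}.
\end{proof}

\section{An equivariant congruence for rational points}

In this section $k=\overline{\FF}_p$ and $\ell\ne p$. The number of $\FF_{q^n}$-points of a variety tends $\ell$-adically to its Euler characteristic as $n$ becomes more divisible. We lift this to a congruence between morphisms in $\SH(BS)$, for $S$ a finite $\ell$-group. The main point is to compute these morphisms when the action is free.

\subsection{Monodromic objects.}

The following argument is due to Springer \cite{Spr}. We include it to make clear that it uses no \'etale descent.

\begin{lemma}\label{contraction}
Let $T$ be a $k$-scheme of finite type, let $h:\Gm\times T\to T$ be the projection, and let $\F\in\SH(\Gm\times T)$. Suppose that the pullbacks of $\F$ to $\Gm\times\Gm\times T$ along $(\lambda,x)\mapsto\lambda^\ell x$ and $(\lambda,x)\mapsto x$ are isomorphic. Then $h_*\F\simeq h_!\F[1]$.
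\end{lemma}

\begin{proof}
We work over $T$. Let $u:\Gm\to\A^1$ be the inclusion and $a:\A^1\to T$ the projection. We claim that $N=a_*u_!\F$ vanishes.

On $\A^1\times\A^1$, put $q(\lambda,x)=\lambda$, $\tau(\lambda,x)=(\lambda,\lambda^\ell x)$ and $\mathcal G=\op{pr}_2^*u_!\F$. The object $\tau^*\mathcal G$ vanishes where $\lambda x=0$, and it is isomorphic to $\mathcal G$ where $\lambda\neq0$. So it is the fibre of the restriction map from $\mathcal G$ to the line $\lambda=0$. Smooth base change gives $q_*\mathcal G=a^*N$. Hence $q_*\tau^*\mathcal G$ is the fibre of $a^*N\to0_*N$, and it vanishes at $\lambda=0$. The composite
\[
a^*N=q_*\mathcal G\to q_*\tau_*\tau^*\mathcal G=q_*\tau^*\mathcal G\to a^*N
\]
is therefore zero at $\lambda=0$ and invertible at $\lambda=1$. As $a^*$ is fully faithful, $N=0$.

Now extend $\F$ to $\mathbf P^1$ by $!$ or by $*$ at each of $0$ and $\infty$. The four extensions form a cocartesian square. By the claim and its analogue for $x^{-1}$, the two mixed extensions have zero direct image on $T$. The other two have direct images $h_!\F$ and $h_*\F$.
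\end{proof}

\subsection{Free actions.}

\begin{lemma}\label{approx}
Let $W$ be a finite $\ell$-group. There are smooth varieties $E_1\subset E_2\subset\cdots$ with free $W$-action that have the following properties.
\begin{enumerate}
\item The map $\colim_nM([E_n/W]/BW)\to\one$ is an equivalence.
\item Let $T'$ be a closed subscheme of a $k$-scheme $T$ of finite type, and let $\F\in\SH(T\times BW)$ vanish on $T'\times BW$. Then the direct image of $\F|_{T\times E_n/W}$ along $\pi_n:T\times E_n/W\to T$ vanishes on $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|W|$, starting from $E_n=\Sp k$. Choose a central subgroup $C\subset W$ of order $\ell$, and a nonzero representation $V$ of $W$ on which $C$ acts by a faithful character. Put $W'=W/C$, let $E_n'$ be the varieties for $W'$, and set $E_n=(V^n\smallsetminus0)\times E'_n$. The action on $E_n$ is free. Property (1) can be checked over fields, where it follows from the contractibility of $\A^\infty\smallsetminus0$.

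For (2), consider the representable morphisms
\[
T\times[(V^n\smallsetminus0)/W]\xrightarrow{\ h\ }T\times[\mathbf P(V^n)/W']\xrightarrow{\ c\ }T\times BW'.
\]
By smooth base change and induction, it suffices to show that $c_*h_*\F$ vanishes over $T'$. Since $c$ is proper, it suffices to show this for $h_*\F$. The morphism $h$ is a torsor under $\Gm/\mu_\ell$, and the scalar action of $\Gm$ on its source is an action over $T\times BW$. Pull back to an atlas of the target on which the torsor is trivial. There Lemma \ref{contraction} identifies $h_*\F$ with $h_!\F[1]$, which vanishes over $T'$ by base change.
\end{proof}

The next statement is an Adams isomorphism. For genuine equivariant spectra, see \cite{GH}.

\begin{proposition}\label{adams}
Let a finite $\ell$-group $W$ act freely on an affine variety $U$. Put $Z=U/W$, with its morphisms $g:Z\to BW$ and $z:Z\to\Sp k$. For every $D\in\SH(Z)$,
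\[
[\one,g_!D]_{\SH(BW)}\cong[\one,z_!D]_{\SH(k)}.
\]
\end{proposition}

\begin{proof}
Choose a projective compactification $j:Z\to\overline Z$. The graph $\gamma:Z\to Z\times BW$ of $g$ is finite \'etale. Put $\F=(j\times\op{id})_!\gamma_*D$. Its direct image on $BW$ is $g_!D$. By Lemma \ref{approx}(1),
\[
(g_!D)(BW)=\F(\overline Z\times BW)=\lim_n(\pi_{n*}\F)(\overline Z).
\]
By Lemma \ref{approx}(2), $\pi_{n*}\F$ is the extension by zero of its restriction to $Z$. That restriction is $\op{Hom}(M_n,D)$, where $M_n=g^*M([E_n/W]/BW)$. The $M_n$ are compact with colimit $\one$, so the tower $\op{Hom}(M_n,D)$ is pro-isomorphic to $D$. The limit is therefore $(j_!D)(\overline Z)=(z_!D)(\Sp k)$.
\end{proof}

\subsection{Euler classes and rational points.}

In this subsection we invert $p$, and we write $\HH=H\Z_{(\ell)}$.

\begin{definition}
Let $f:\Y\to\X$ be smooth, representable, separated and of finite type, and suppose that $f_!\one$ is dualizable. For $D\in\SH(\Y)$, the unit $\one\to f^*f_\#\one$ and the projection formula give a map
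\[
\Delta_D:f_!D\to M(\Y/\X)\otimes f_!D,
\]
natural in $D$. The \emph{Euler class} $e(\Y/\X):\one\to M(\Y/\X)$ is the trace of $\Delta_\one$.
\end{definition}

The Euler class commutes with base change in $\X$. Its composite with $M(\Y/\X)\to\one$ is the Euler characteristic of $f_!\one$.

\begin{notation}
Let a finite group $S$ act on a smooth quasi-projective $k$-variety $Y$. We write $M_S(Y)$ and $e_S(Y)$ for $M$ and $e$ of the morphism $[Y/S]\to BS$, and we put
\[
A_S(Y)=[\one,\HH\otimes M_S(Y)]_{\SH(BS)}.
\]
A finite $S$-stable subset $\Sigma\subset Y(k)$ has a class $[\Sigma]\in A_S(Y)$, given by the transfer $\one\to M_S(\Sigma)$. Pulling back to $\Sp k$ and projecting $Y$ to a point defines $\deg:A_S(Y)\to\Z_{(\ell)}$. We have $\deg[\Sigma]=|\Sigma|$.
\end{notation}

\begin{lemma}\label{euler}
The class $e_S(Y)$ is defined, and its degree is the compactly supported $\ell$-adic Euler characteristic $\chi_c(Y)$. If $Y$ is stratified by smooth $S$-stable subvarieties $Y_\alpha$, then $e_S(Y)$ is the sum of the images of the $e_S(Y_\alpha)$.
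\end{lemma}

\begin{proof}
Embed $S$ in $\op{GL}_n$. Then $X=\op{GL}_n/S\to BS$ is a $\op{GL}_n$-torsor, hence an atlas with Nisnevich-local sections. The pullback of $f_!\one$ to $X$ is compact. By (R3) and (R1) it is dualizable on a dense open subset. It is invariant under $\op{GL}_n(k)$, so it is dualizable on all of $X$. Thus $f_!\one$ is dualizable. The degree is computed by $\ell$-adic realization.

The stratification filters $\one$ with graded pieces $i_{\alpha!}\one$, where $i_\alpha$ is the inclusion. Traces are additive for a morphism $D_\bullet\to M\otimes D_\bullet$ of cofibre sequences with $D_\bullet$ dualizable (\cite{May}, \cite{GPS}). So $e_S(Y)$ is the sum of the traces of the maps $\Delta_{i_{\alpha!}\one}$. The unit $\one\to f^*M_S(Y)$ is induced by the diagonal section, so its restriction to $Y_\alpha$ factors through the unit for $Y_\alpha$. Hence the trace of $\Delta_{i_{\alpha!}\one}$ is the image of $e_S(Y_\alpha)$.
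\end{proof}

\begin{theorem}\label{count}
Let a finite $\ell$-group $S$ act on a smooth quasi-projective variety $Y$ over $\FF_q$, and let $r\ge1$. For all sufficiently divisible $n$,
\[
e_S(Y_k)\equiv[Y(\FF_{q^n})]\pmod{\ell^rA_S(Y_k)}.
\]
\end{theorem}

\begin{proof}
We drop the subscript $k$. By Noetherian induction, $Y$ has a stratification with strata $S\times^WU$ of the following kind: $W\subset S$ is a subgroup, $U$ is a smooth connected affine $W$-variety, and $W$ acts through a quotient $\overline W$ that acts freely. Enlarging $q$, we may assume that all of this is defined over $\FF_q$. Both sides of the congruence are additive, so we may assume $Y=S\times^WU$.

The morphism $b:BW\to BS$ is finite \'etale, so $M_S(Y)=b_\#M_W(U)=b_*M_W(U)$. By adjunction $A_S(Y)\cong A_W(U)$. This isomorphism restricts a class to $BW$ and projects it to the summand given by $U\subset Y$. It therefore sends $e_S(Y)$ to $e_W(U)$ and $[Y(\FF_{q^n})]$ to $[U(\FF_{q^n})]$. Both of these are pulled back from $B\overline W$. So we may assume that $S=W$ acts freely on $Y=U$.

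Put $Z=U/W$ and apply Proposition \ref{adams} to $D=\HH\otimes\op{Th}(T_Z)$. By purity and (R4),
\[
A_W(U)\cong[\one,\HH\otimes M(Z)]_{\SH(k)}=H_0^{\rm Sus}(Z)\otimes\Z_{(\ell)},
\]
where $H_0^{\rm Sus}$ is Suslin homology. The degree zero part of $H_0^{\rm Sus}(Z)$ is generated by the images of generalized Jacobians of curves, so it is $\ell$-divisible. Thus $A_W(U)$ is an extension of $\Z_{(\ell)}$ by an $\ell$-divisible group. The map $\deg$ kills the divisible subgroup, and it takes the value $|W|$ on an orbit. So its kernel is exactly the divisible subgroup. It follows that a class is divisible by $\ell^r$ as soon as its degree is divisible by $\ell^r|W|$.

The degree of $e_W(U)-[U(\FF_{q^n})]$ is $\chi_c(U)-|U(\FF_{q^n})|$. For sufficiently divisible $n$, the $n$-th power of Frobenius acts trivially on the finite groups $H^i_c(U,\Z_\ell)/\ell^r|W|$. The Grothendieck--Lefschetz trace formula then shows that this degree is divisible by $\ell^r|W|$.
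\end{proof}

\section{Proof of Theorem \ref{thmA}}

Let $G$ be a smooth algebraic group over $k=\overline{\FF}_p$, and let $L$ be its largest smooth connected affine subgroup. It is normal, and $G^0/L$ is an abelian variety by Chevalley's theorem. Choose a model of $G$ over some $\FF_q$, with Frobenius $\varphi$, and put
\[
\Gamma_n=G(\FF_{q^{n!}}),\qquad G_{(a)}=\ker\varphi^a.
\]
The $\Gamma_n$ are cofinal among the finite subgroups of $G(k)$. The $G_{(a)}\Gamma_n$ are cofinal among the finite subgroup schemes of $G$. The fibre of $BH\to BG$ over a $G$-torsor $P$ over a field $F$ is the smooth variety $P/H$.

\medskip
\noindent\textbf{Idea of the proof.} Proposition \ref{tower} handles solvable groups, and so it handles the normalizer $N$ of a maximal torus. For $\ell\neq p$ we pass from $N$ to $G$ by means of $Y=G/N$. The Euler class of $Y$ is equivariant for all of $G$, while $Y(\FF_{q^n})$ is a finite set of order prime to $\ell$. Theorem \ref{count} identifies the two on each finite $\ell$-subgroup. For $\ell=p$ we use instead that Frobenius kills Thom spaces modulo $p$.

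\subsection{Solvable groups.}

\begin{proposition}\label{solvable}
If $\ell\ne p$ and $L$ is solvable, the system $(B\Gamma_n)$ over $BG$ is $\ell$-acyclic.
\end{proposition}

\begin{proof}
We use induction on $\dim G$, the case of dimension zero being trivial. If $\dim G>0$, there is a nontrivial smooth connected commutative normal subgroup $K$ that is a torus, a unipotent group or an abelian variety. Indeed, if $L=1$ take $K=G^0$. Otherwise take the toral or the unipotent part of the last nontrivial term of the derived series of $L$.

The system $(B(K\Gamma_m))_m$ over $BG$ is pulled back from $B(G/K)$, so it is $\ell$-acyclic by induction. Fix $m$, and consider over $B(K\Gamma_m)$ the system given by the subgroups $(K\cap\Gamma_n)\Gamma_m$ for $n\ge m$. Its fibres over a torsor $P$ are torsors under $K_P/(K\cap\Gamma_n)_P$, where the subscript denotes the twist by $P$. If $K$ is a torus or an abelian variety, they form an $\ell$-acyclic system by Proposition \ref{tower}. If $K$ is unipotent, we may assume by (R3) that the field is perfect, and then the fibres are affine spaces. So this system is $\ell$-acyclic in all cases.

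Now apply $(B(K\Gamma_m)\to BG)_\#$ and take the colimit over $m$. The proposition follows because the pairs with $n=m$ are cofinal.
\end{proof}

\subsection{Primes different from the characteristic.}

\begin{proposition}\label{ell}
If $\ell\ne p$, the system $(B\Gamma_n)$ over $BG$ is $\ell$-acyclic for every $G$.
\end{proposition}

\begin{proof}
Let $N\subset G$ be the reduced normalizer of a maximal torus of $L$ defined over $\FF_q$, and put $Y=G/N$. The affine part of $N^0$ is a Cartan subgroup of $L$, so Proposition \ref{solvable} applies to $N$. The set $Y(\FF_{q^n})$ is the set of maximal tori of $L$ defined over $\FF_{q^n}$, and its cardinality is a power of $p$. For reductive $L$ this is Steinberg's theorem \cite[\S14]{Ste}. In general, the tori above a given maximal torus of the reductive quotient form a homogeneous space under the unipotent radical, whose number of points is a fixed power of $q^n$.

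Let $P$ be a $G$-torsor over a field $F$. By Lemma \ref{formal}(1) and (R3), we may assume that $F$ is perfect and of finite transcendence degree over $k$. For a compact object $K\in\SH(F)$ and a smooth $F$-variety $X$, put
\[
h(X)=[K,\HH/\ell\otimes M(X)],
\]
and let $\epsilon:h(X)\to h(\Sp F)$ be the projection. By (R4), it suffices to prove that
\[
\epsilon:h_\infty=\colim_nh(P/\Gamma_n)\longrightarrow h(\Sp F)
\]
is bijective for all $K$. On $h$, the transfer along a finite \'etale cover followed by the projection is multiplication by the degree.

Put $\T=(P\times Y)/G=P/N$ and $N_m=N(k)\cap\Gamma_m$. Proposition \ref{solvable} gives a map, compatible with $\epsilon$,
\[
\theta:h(\T)\xleftarrow{\ \cong\ }\colim_mh(P/N_m)\longrightarrow h_\infty.
\]
By (R3), the Euler class of $\T$ over $F$ is defined. Let $e:h(\Sp F)\to h(\T)$ be the map that it induces.

Let $S\subset G(k)$ be a finite $\ell$-subgroup, and let $\iota:h(P/S)\to h_\infty$ be the natural map. By Theorem \ref{count}, there is a finite $S$-stable set $\Sigma\subset Y(k)$ of $p$-power order with $e_S(Y)\equiv[\Sigma]$ modulo $\ell$. Pull this congruence back along $P/S\to BS$. We have
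\[
P/S\times_{BS}[Y/S]=(P\times Y)/S=P/S\times_F\T,
\]
so $e_S(Y)$ and the Euler class of $\T$ have the same pullback to $P/S$. Apply $(P/S\to\Sp F)_\#$ and project to $\T$. We find that $e\circ\epsilon$ equals the composite
\[
h(P/S)\xrightarrow{\ \rm transfer\ }h((P\times\Sigma)/S)\longrightarrow h(\T).
\]

For large $m$ we have $S\subset\Gamma_m$ and $\Sigma\subset\Gamma_m/N_m$. Then $(P\times\Sigma)/S\to\T$ factors through $(P\times\Gamma_m/N_m)/\Gamma_m=P/N_m$. The resulting map to $P/\Gamma_m$ is also the composite $(P\times\Sigma)/S\to P/S\to P/\Gamma_m$. Therefore
\begin{equation}\label{key}
\theta\circ e\circ\epsilon=|\Sigma|\cdot\iota\qquad\text{on }h(P/S).
\end{equation}

If $S$ is a Sylow $\ell$-subgroup of $\Gamma_n$, then $h(P/S)\to h(P/\Gamma_n)$ is onto by transfer. So every element of $h_\infty$ has the form $\iota(x)$ for some $S$. By \eqref{key}, it vanishes if $\epsilon(x)=0$. Thus $\epsilon$ is injective on $h_\infty$. It is surjective because $\epsilon\circ\theta\circ e$ is multiplication by $\chi_c(Y)\equiv|\Sigma|$, which is prime to $\ell$.
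\end{proof}

The morphism $P/\Gamma_n\to P/G_{(a)}\Gamma_n$ is a universal homeomorphism of smooth varieties. Since $M(X)=f_!f^!\one$ for $f:X\to\Sp F$, it induces an equivalence on $M[1/p]$ by (R3). So Proposition \ref{ell} proves both assertions of Theorem \ref{thmA} for $\ell\neq p$.

\subsection{The characteristic.}

For a smooth variety $V$ over a field $F\supset k$, put $M^{\rm Fr}(V)=\colim_aM(V^{(p^a)})/p$, the transition maps being the relative Frobenius morphisms. Finitely many varieties and morphisms over the perfect closure of $F$ become defined over $F$ after a Frobenius twist, and such a twist does not change $M^{\rm Fr}$. We use this without further comment.

\begin{lemma}\label{birational}
If $U\subset V$ is a dense open subset, then $M^{\rm Fr}(U)\simeq M^{\rm Fr}(V)$.
\end{lemma}

\begin{proof}
Stratify the complement $Z$ over the perfect closure. We may then assume that $Z$ is smooth of codimension $c>0$. Refining the strata, we may also assume that $Z\subset V$ and $Z\times0\subset Z\times\A^c$ have a common Nisnevich neighbourhood \cite[\S3.2]{MV}. These neighbourhoods are compatible with Frobenius. So the cofibres of $M(U^{(p^a)})\to M(V^{(p^a)})$ form the system $M(Z^{(p^a)})\otimes\GG[1]^{\otimes c}$, with the $p$-th power map on each factor $\GG$. That map is multiplication by $p$, because $-1$ is a square in $k$. Hence the colimit vanishes modulo $p$.
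\end{proof}

\begin{lemma}\label{lang}
Let $P'$ be an $L\Gamma_n$-torsor over a field $F\supset k$, and put $V=P'/\Gamma_n$. Then the system $(V^{(p^a)})_a$ is $p$-acyclic.
\end{lemma}

\begin{proof}
By Lemma \ref{closure}, we may assume that the Galois group of $F$ is a pro-$p$ group. The perfect closure $F'$ of $F$ then has dimension at most one. By the theorems of Steinberg and Springer \cite[III, \S2]{Ser}, every homogeneous space under a connected linear group over $F'$ has a rational point.

The variety $V$ is homogeneous under a twist of $L$. So $V(F')\neq\emptyset$, and $P'_{F'}$ comes from a $\Gamma_n$-torsor. The Lang map $g\mapsto g\,\varphi^{n!}(g)^{-1}$ is an isomorphism $L\Gamma_n/\Gamma_n\cong L$. It turns left translation by $\Gamma_n$ into conjugation. Hence $V_{F'}$ is isomorphic to a form of the group $L$.

This form has a Borel subgroup over $F'$, again by the existence of rational points. It therefore has a dense open subset $\A^d\times T$, with $T$ a torus. By Lemma \ref{birational} and homotopy invariance, we are reduced to the system $T^{(p^a)}=T/T[p^a]$. It is $p$-acyclic by Proposition \ref{tower}.
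\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for $\ell=p$]
Let $P$ be a $G$-torsor over a field. Put $L_{(c)}=L\cap G_{(c)}$. We use the cofinal subgroup schemes $H=G_{(a)}L_{(a+c)}\Gamma_n$, with $n$ so large that $\Gamma_n$ meets every component of $G$. Via $\varphi^a$, the quotient $P_a=P/G_{(a)}$ is again a $G$-torsor, and we have morphisms
\[
P/H=P_a/L_{(c)}\Gamma_n\longrightarrow P_a/L\Gamma_n=:Y_{a,n}.
\]
Fix $a$ and $n$ and let $c$ vary. The fibres of this system over the points of $Y_{a,n}$ are the Frobenius towers of Lemma \ref{lang}. So the system is $p$-acyclic over $Y_{a,n}$.

It remains to show that $(Y_{a,n})$ is $p$-acyclic. Put $A=G^0/L$. The variety $Y_{a,n}$ is a torsor under the twist by $P$ of $A/K_{a,n}$, where $K_{a,n}$ is the intersection of $A$ with the image of $G_{(a)}\Gamma_n$ in $G/L$. Every finite subgroup scheme of $A$ lies in some $K_{a,n}$. Hence Proposition \ref{tower} applies.
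\end{proof}

\section{Cohomology of classifying stacks}

In this section, we apply Theorems \ref{thmA} and \ref{thmB} to Chow rings and to classifying stacks of abelian varieties.

\subsection{Chow rings.}

\begin{corollary}\label{chow}
Let $G$ be a smooth affine group over $k=\overline{\FF}_p$. For every prime $\ell$ and all $i$ and $r$,
\[
\CH^i(BG)/\ell^r\cong\lim_H\CH^i(BH)/\ell^r,
\]
where $H$ runs through the finite subgroup schemes of $G$. If $\ell\ne p$, then
\[
\CH^i(BG)/\ell^r\cong\lim_n\CH^i(BG(\FF_{q^{n!}}))/\ell^r\cong\lim_S\CH^i(BS)/\ell^r.
\]
The last limit is over the finite $\ell$-subgroups of $G(k)$ and the homomorphisms between them given by conjugation in $G(k)$.
\end{corollary}

\begin{proof}
Choose a $G$-torsor $U\to U/G$ of varieties, with $U$ open in a representation and with complement of codimension greater than $i$. For $H=G$ and for every finite $H\subset G$, we have $\CH^i(BH)/\ell^r=H^{2i,i}(U/H,\Z/\ell^r)$. The system $(U/H)$ over $U/G$ is $\ell$-acyclic by Theorem \ref{thmA}, so Lemma \ref{formal}(3) gives the first two isomorphisms. Chow rings of finite groups have transfers that satisfy the double coset formula \cite[Chapter 2]{Tot}. Hence the Cartan--Eilenberg stable element formula holds for each $\Gamma_n$. Passing to the limit over $n$ gives the last isomorphism.
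\end{proof}

\subsection{Abelian varieties.}

\begin{corollary}\label{BAtorus}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $F$. Put $\rho=2g$ if $\ell\neq\op{char}F$, and let $\rho$ be the $\ell$-rank of $A$ otherwise. There is an equivalence
\[
E(BA)^\wedge_\ell\simeq E(B\Gm^\rho)^\wedge_\ell,
\]
natural in $E\in\SH(F)$. In particular, $H^{*,*}(BA,\Z/\ell^r)$ is a polynomial ring over $H^{*,*}(F,\Z/\ell^r)$ on $\rho$ classes of bidegree $(2,1)$.
\end{corollary}

\begin{proof}
There are compatible decompositions $A[\ell^n]\cong\mu_{\ell^n}^\rho\times H_n$ with $H_n$ unipotent. Embed $H_n$ in a group $U$ of unitriangular matrices. Then $U/H_n$ is an affine space, and so are the fibres of the $U$-torsor $U/H_n\to BH_n$. Hence the projection induces $E(B\mu^\rho_{\ell^n})\simeq E(BA[\ell^n])$. The system $(B\mu_{\ell^n}^\rho)$ over $B\Gm^\rho$ is $\ell$-acyclic, because the $\ell$-th power map acts on $\GG$ as $\ell$. We conclude by Theorem \ref{thmB} and Lemma \ref{formal}(2). All the maps used are pullbacks, so they respect products.
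\end{proof}

\begin{corollary}\label{iwasawa}
Let $A$ be an abelian variety over any field $F$ of characteristic different from $\ell$. Then
\[
\KGL(BA)^\wedge_\ell\simeq\lim_nK(A^\vee[\ell^n])^\wedge_\ell,
\]
where the transition maps are the pushforwards along $\ell:A^\vee[\ell^{n+1}]\to A^\vee[\ell^n]$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmB} and Lemma \ref{formal}(2), the left side is $\lim_n\KGL(BA[\ell^n])^\wedge_\ell$. By Cartier duality, representations of $H=A[\ell^n]$ are coherent sheaves on $A^\vee[\ell^n]$, and restriction of representations corresponds to pushforward. So it suffices to show that the natural map $K(BH)\to\KGL(BH)$ is an equivalence modulo $\ell$. This is a case of the derived completion theorem (\cite{CJ2}, \cite{TV}). We recall the argument, which uses the basic theorems of \cite{Tho}.

Choose a faithful representation $V$ of $H$, of rank $m$. Let $T\subset\op{GL}_m$ be the diagonal torus, and put $\X=[(\op{GL}_m/H)/T]$. The morphism $\X\to BH$ is an iterated affine bundle over the flag bundle of $V$. Hence the map for $BH$ is a retract of the map for $\X$.

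Let $t_1,\dots,t_m$ be the tautological line bundles on $\X$. The ring $K_0(BH)/\ell$ embeds in the group algebra over $\FF_\ell$ of the geometric character group of $H$. So its augmentation ideal is nilpotent. Each $t_i$ is a root of $\sum_j(-1)^j\lambda^j(V)x^{m-j}$, and hence $1-t_i$ is nilpotent in $K_0(\X)/\ell$.

Let $\X_j$ be the complement of the zero section in $t_1^{\oplus j}$. By localization and d\'evissage, the fibre of $K(\X)\to K(\X_j)$ is $K(\X)$. The transition maps between these fibres are multiplication by $1-t_1^{-1}$. Thus $K(\X)/\ell\simeq\lim_jK(\X_j)/\ell$. The same holds for $\KGL$, because $\A^\infty\smallsetminus0$ is contractible. Repeating this with $t_2,\dots,t_m$ reduces us to smooth schemes, on which $K$ and $\KGL$ agree.
\end{proof}

\subsection{Summary of the results.}

We end by stating what the two main theorems say about the categories $\SH(\X)$.

\begin{theorem}
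Let $\ell$ be a prime, and let $G$ and a family of subgroups $H$ be given by one of the following.
\begin{enumerate}
\item $G$ is a smooth algebraic group over $\overline{\FF}_p$, and $H$ runs through its finite subgroup schemes.
\item $G$ is as in (1), $\ell\ne p$, and $H$ runs through the finite subgroups of $G(\overline{\FF}_p)$.
\item $G$ is an abelian scheme over a Noetherian scheme of finite dimension with nonreal residue fields, and $H$ runs through the $G[\ell^n]$.
\end{enumerate}
Then for every algebraic space $X$ of finite type with an action of $G$, the restriction functor on $\ell$-complete objects
\[
\SH([X/G])^\wedge_\ell\longrightarrow\lim_H\SH([X/H])^\wedge_\ell
\]
is fully faithful. In particular, $E([X/G])^\wedge_\ell\simeq\lim_HE([X/H])^\wedge_\ell$ for every $E\in\SH([X/G])$.
\end{theorem}

\begin{proof}
The system $([X/H])$ over $[X/G]$ is pulled back from $BG$. It is $\ell$-acyclic by Theorems \ref{thmA} and \ref{thmB}. Smooth pullback commutes with internal Hom, so it remains to apply Lemma \ref{formal}(2) to $\op{Hom}(E,E')$.
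\end{proof}

\begin{thebibliography}{HKO}
\bibitem[AH]{AH} A. Asok, C. Haesemeyer, \emph{The $0$-th stable $\A^1$-homotopy sheaf and quadratic zero cycles}, arXiv:1108.3854.
\bibitem[Bac]{Bac} T. Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. 167 (2018).
\bibitem[BH]{BH} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem[Blo]{Blo} S. Bloch, \emph{Some elementary theorems about algebraic cycles on abelian varieties}, Invent. Math. 37 (1976).
\bibitem[Bro]{Bro} D. Brokemper, \emph{On the Chow ring of the classifying space of some Chevalley groups}, arXiv:1611.07735.
\bibitem[CJ1]{CJ1} G. Carlsson, R. Joshua, \emph{Motivic and \'etale Spanier--Whitehead duality and the Becker--Gottlieb transfer}, arXiv:2007.02247.
\bibitem[CJ2]{CJ2} G. Carlsson, R. Joshua, \emph{Equivariant algebraic $K$-theory, $G$-theory and derived completions}, Adv. Math. 430 (2023).
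\bibitem[Cho]{Cho} C. Chowdhury, \emph{Motivic homotopy theory of algebraic stacks}, arXiv:2112.15097.
\bibitem[CDA]{CDA} C. Chowdhury, A. D'Angelo, \emph{Non-representable six-functor formalisms}, arXiv:2409.20382.
\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem[DM]{DM} C. Deninger, J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. 422 (1991).
\bibitem[DH]{DH} N. Deshmukh, J. Hall, \emph{On the motivic homotopy type of algebraic stacks}, arXiv:2304.10631.
\bibitem[EK]{EK} E. Elmanto, A. Khan, \emph{Perfection in motivic homotopy theory}, Proc. London Math. Soc. 120 (2020).
\bibitem[Fes]{Fes} M. Feshbach, \emph{The transfer and compact Lie groups}, Trans. Amer. Math. Soc. 251 (1979).
\bibitem[FM]{FM} E. Friedlander, G. Mislin, \emph{Cohomology of classifying spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv. 59 (1984).
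\bibitem[GH]{GH} D. Gepner, J. Heller, \emph{The tom Dieck splitting theorem in equivariant motivic homotopy theory}, arXiv:1910.11485.
\bibitem[GPS]{GPS} M. Groth, K. Ponto, M. Shulman, \emph{The additivity of traces in monoidal derivators}, J. K-Theory 14 (2014).
\bibitem[Gui]{Gui} P. Guillot, \emph{Chow rings and cobordism of some Chevalley groups}, arXiv:math/0403413.
\bibitem[HK\O]{HKO} M. Hoyois, S. Kelly, P. A. \O stv\ae r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).
\bibitem[KR]{KR} A. Khan, C. Ravi, \emph{Equivariant generalized cohomology via stacks}, arXiv:2209.07801.
\bibitem[Liu]{Liu} H. Liu, \emph{Splitting of abelian varieties in motivic stable homotopy category}, arXiv:2406.05674.
\bibitem[May]{May} J. P. May, \emph{The additivity of traces in triangulated categories}, Adv. Math. 163 (2001).
\bibitem[Mor]{Mor} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
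\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[OVV]{OVV} D. Orlov, A. Vishik, V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem[Spr]{Spr} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo 31 (1984).
\bibitem[Ste]{Ste} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem[TV]{TV} G. Tabuada, M. Van den Bergh, \emph{Motivic Atiyah--Segal completion theorem}, arXiv:2009.08448.
\bibitem[Tho]{Tho} R. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Ann. of Math. Stud. 113 (1987).
\bibitem[Tot]{Tot} B. Totaro, \emph{Group cohomology and algebraic cycles}, Cambridge University Press, 2014.
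\bibitem[Voe]{Voe} V. Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero}, Int. Math. Res. Not. (1995).
\bibitem[Yay]{Yay} C. Yaylali, \emph{Motivic homotopy theory of the classifying stack of finite groups of Lie type}, arXiv:2306.09808.
\end{thebibliography}

\end{document}
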